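\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{Que}{Question}
\numberwithin{equation}{section}

\def\IN{\mathbb N}\def\IC{\mathbb C}\def\IR{\mathbb R}\def\IF{\mathbb F}
\def\B{\mathcal B}\def\K{\mathcal K}\def\cG{\mathcal G}\def\cC{\mathcal C}
\def\E{\mathcal E}\def\W{\mathcal W}\def\I{\mathcal I}
\def\ox{\otimes}\def\vox{\mathbin{\overline\otimes}}
\def\HS{\mathrm{HS}}\def\id{\mathrm{id}}\def\fc{\mathfrak c}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title[Local rank and ideal structure of $C^*(M,M')$]{Local rank and ideal structure of the $C^*$-algebra generated by a factor and its commutant}
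\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we count the closed ideals of the $C^*$-algebra $C^*(M,M')$ generated by a full factor and its commutant. By a theorem of Akemann and Ostrand, the compact operators form the only non-trivial ideal of the $C^*$-algebra generated by the left and right regular representations of the free group. We prove that no full factor of type II or III behaves in this way. If such a factor has separable predual, then exactly $2^{2^{\aleph_0}}$ ideals lie between the compact operators and the kernel of $C^*(M,M')\to M\ox_{\min}M'$. The ideals come from graphs of large girth, and we separate them by a growth invariant, the \emph{local $\varepsilon$-rank}. As a consequence, a von Neumann algebra $M$ is injective if and only if the product map from $M\odot M'$ to the Calkin algebra is continuous for the minimal tensor norm.
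\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a factor $M\subseteq\B(H)$, let $\cC(M)=C^*(M,M')$ be the $C^*$-algebra generated by $M$ and its commutant. It is a completion of the algebraic tensor product $M\odot M'$, so a theorem of M.~Takesaki \cite{Tak64} provides a quotient map
$$\pi:\cC(M)\to M\ox_{\min}M',\qquad \pi(ab)=a\ox b.$$
We denote its kernel by $\cG(M)$ and the compact operators on $H$ by $\K$.

Two basic properties of $M$ can be read from the ideals of $\cC(M)$. By the work of E.~Effros and C.~Lance \cite{EL77} and A.~Connes \cite{Con76}, $M$ is injective exactly when $\cG(M)=0$. In the standard representation, $M$ is full exactly when $\K\subseteq\cC(M)$. This was proved by A.~Connes \cite{Con76} in type $\mathrm{II}_1$ and by A.~Marrakchi \cite{Mar20} in general. For a full $\mathrm{II}_1$ factor, $\K$ is the smallest non-zero ideal and $\cG(M)$ is the largest proper one. The remaining problem is to understand what lies between them.

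For the reduced $C^*$-algebras of the free group $\IF_2$, nothing does. C.~Akemann and P.~Ostrand \cite{AO75} proved that $\K$ is the only non-trivial ideal of $C^*(\lambda(\IF_2),\rho(\IF_2))$, the quotient being $C^*_\lambda(\IF_2)\ox_{\min}C^*_\rho(\IF_2)$. Continuity for the minimal norm modulo $\K$, on suitable weakly dense subalgebras, is the basis of N.~Ozawa's solidity theorem \cite{Oza04}. In \cite{Oza10}, N.~Ozawa raised the problem of how much of this approach can be carried out for the von Neumann algebras themselves. He showed that for a free group factor, $\cG(M)$ is described by a weaker kind of compactness, namely compactness as a map from $M$ to $L^2(M)$. Weakened notions of compactness also underlie the theory of biexact von Neumann algebras of C.~Ding and J.~Peterson \cite{DP23}. We consider the following ideal-theoretic form of the problem.

\begin{Que}
Is there a non-injective factor $M$ for which the Akemann--Ostrand theorem holds literally, that is, $\cG(M)=\K$? More generally, how many closed ideals lie between $\K$ and $\cG(M)$ when $M$ is full?
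\end{Que}

We answer both parts for factors of every type. Our invariant is based on the $\varepsilon$-rank $r_\varepsilon$, the number of singular values exceeding $\varepsilon$. L.~Guo, J.~Qian and Q.~Wang \cite{GQW26} used the growth of $r_\varepsilon$ along the blocks of a coarse disjoint union to separate ideals of uniform Roe algebras. No such block decomposition is available for $\cC(M)$. We instead test an operator $T$ against all maps
$$W:\IC^k\ox\IC^k\to H,\qquad W(\delta_i\ox\delta_j)=a_ib_j\zeta,$$
where $(a_i)$ and $(b_j)$ are row contractions in $M$ and $M'$ and $\|\zeta\|\le1$. The largest value of $r_\varepsilon(TW)$ is the \emph{local $\varepsilon$-rank} of $T$ at size $k$. It is analogous to the largest number of edges that a graph has between two sets of $k$ vertices.

Write $\fc=2^{\aleph_0}$. Our main result is the following.

\begin{Thm}[Theorem \ref{thm: main} and Corollary \ref{cor: count}]\label{thm: A}
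Let $M\subseteq\B(H)$ be a factor of type $\mathrm{II}$ or $\mathrm{III}$ with $\K\subseteq\cC(M)$. Then the ordered set of ideals of the Boolean algebra $\mathcal P(\IN)/\mathrm{Fin}$ embeds into the ordered set of closed ideals of $\cC(M)$ between $\K$ and $\cG(M)$. If $H$ is separable, there are exactly $2^{\fc}$ ideals between $\K$ and $\cG(M)$, and $\cC(M)$ has exactly $2^{\fc}$ primitive ideals.
\end{Thm}

This applies to every full factor in standard form that is not of type I, including the free group factors and all full factors of type $\mathrm{III}_1$. It implies that the Effros--Lance--Connes characterization of injectivity remains true modulo compact operators.

\begin{Thm}[Theorem \ref{thm: calkin}]\label{thm: B}
A von Neumann algebra $M\subseteq\B(H)$ is injective if and only if the map $M\odot M'\to\B(H)/\K$, $a\ox b\mapsto ab+\K$, is continuous for the minimal tensor norm.
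\end{Thm}

The mere inequality $\cG(M)\ne\K$ is elementary for type III factors, and we do not claim it as new for free group factors (compare \cite{Oza10}). The new points are the number of ideals and the validity of both theorems without further assumptions on $M$. For arbitrary $\mathrm{II}_1$ factors we rely on the recent theorem of H.~Ando and I.~Goldbring \cite{AG26} that fullness passes to ultraproducts. The idea of producing projections in a tensor product from a uniform spectral gap is well known; see for instance \cite{Oza03}.

In type $\mathrm{II}_1$ the trace gives a second way to separate ideals, and this also reaches many factors with property $\Gamma$.

\begin{Thm}[Theorem \ref{thm: tensor}]\label{thm: C}
If $N$ and $Q$ are $\mathrm{II}_1$ factors and $N$ is full, then $\cC(N\vox Q)$, formed in the standard representation, has at least $2^{\fc}$ closed ideals.
\end{Thm}

Section \ref{sec: rank} introduces the local rank and shows that it obstructs ideal membership. In Section \ref{sec: graphs}, we attach projections to graphs and bound their local rank when the girth is large. In Section \ref{sec: gap}, we use spectral gap to place these projections in $\cC(M)$. Theorems \ref{thm: A} and \ref{thm: B} are proved in Section \ref{sec: ideals}, and Theorem \ref{thm: C} in Section \ref{sec: tensor}.

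\section{Preliminaries and the local rank of operators}\label{sec: rank}

In this section, we fix notation, locate the compact operators among the ideals of $\cC(M)$, and define our invariant.

\subsection{The algebra $\cC(M)$}

Ideals of $C^*$-algebras are closed and two-sided, and $\langle\mathcal S\rangle$ is the ideal of $\cC(M)$ generated by a set $\mathcal S$. Inner products are linear in the first variable, and $\IN=\{1,2,\dots\}$. The Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$. For a semifinite factor $N$ with a fixed trace, $\|\cdot\|_2$ is the norm of $L^2(N)$, and $L_a,R_a$ are left and right multiplication by $a\in N$. We identify $a$ with $L_a$, so that $N'=\{R_a\mid a\in N\}$. A $\mathrm{II}_1$ factor is \emph{full} if it does not have property $\Gamma$.

Let $M\subseteq\B(H)$ be a factor. Then $\cC(M)$ is irreducible, so it contains $\K$ as soon as it contains a non-zero compact operator.

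\begin{Lem}\label{lem: K in G}
If $M$ is not of type $\mathrm I$ and $\K\subseteq\cC(M)$, then $\K\subseteq\cG(M)$.
\end{Lem}

\begin{proof}
Otherwise $f=\pi(e)\neq0$ for some rank-one projection $e$, and $f(M\ox_{\min}M')f=\IC f$. By weak density, $f$ is a minimal projection of $M\vox M'$. Then $M\vox M'$ is of type I, and hence so is $M$.
\end{proof}

\subsection{Local rank}

For a finite-rank operator $A$ between Hilbert spaces, let $r_\varepsilon(A)$ be the number of singular values of $A$ exceeding $\varepsilon>0$. The singular value decomposition gives
\begin{equation}\label{eq: rank}
r_\varepsilon(A)=\min\{\rank B\mid\|A-B\|\le\varepsilon\}\qquad\text{and}\qquad r_\varepsilon(A)\le\varepsilon^{-2}\|A\|_{\HS}^2.
\end{equation}

\begin{Def}[Local $\varepsilon$-rank]
For $k\in\IN$, let $\W_k$ be the set of operators $W:\IC^k\ox\IC^k\to H$ of the form $W(\delta_i\ox\delta_j)=a_ib_j\zeta$, where $a_i\in M$, $b_j\in M'$ and $\zeta\in H$ satisfy
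$$\sum_{i=1}^ka_ia_i^*\le1,\qquad\sum_{j=1}^kb_jb_j^*\le1,\qquad\|\zeta\|\le1.$$
The \emph{local $\varepsilon$-rank} of $T\in\B(H)$ at size $k$ is
$$\rho_\varepsilon(T,k)=\max_{W\in\W_k}r_\varepsilon(TW)\in\{0,1,\dots,k^2\}.$$
\end{Def}

Every $W\in\W_k$ is a contraction, because $\|W^*\eta\|^2\le\sum_{i,j}\|b_j^*a_i^*\eta\|^2\le\|\eta\|^2$. Moreover, $abW\in\W_k$ whenever $a\in M$ and $b\in M'$ are contractions. With these two facts, the argument of \cite[Theorem 3.1, $(1)\Rightarrow(2)$]{GQW26} carries over to the local rank.

\begin{Pro}\label{pro: obstruction}
Let $\mathcal S\subseteq\cC(M)$ be non-empty, let $T\in\langle\mathcal S\rangle$ and let $\varepsilon>0$. Then there are $\delta>0$ and $T_1,\dots,T_\ell\in\mathcal S$, not necessarily distinct, such that
$$\rho_\varepsilon(T,k)\le\sum_{l=1}^{\ell}\rho_\delta(T_l,k)\qquad\text{for all }k\in\IN.$$
\end{Pro}

\begin{proof}
Choose $T_l\in\mathcal S$, $A_l\in\cC(M)$ and contractions $a_l\in M$, $b_l\in M'$ with
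$$\Big\|T-\sum_{l=1}^{\ell}A_lT_la_lb_l\Big\|\le\varepsilon/2,$$
and choose $\delta>0$ with $\delta\sum_l\|A_l\|\le\varepsilon/2$. Let $W\in\W_k$. Since $a_lb_lW\in\W_k$, the operator $T_la_lb_lW$ is within $\delta$ of an operator $B_l$ of rank at most $\rho_\delta(T_l,k)$. Then $\|TW-\sum_lA_lB_l\|\le\varepsilon$, and \eqref{eq: rank} applies.
\end{proof}

\section{Local rank of graph projections}\label{sec: graphs}

In this section, $M\subseteq\B(H)$ is any factor. Graphs are simple and are identified with their vertex sets, and $x\sim y$ denotes adjacency. Let $X=\bigsqcup_{n\in\IN}X_n$ be a disjoint union of non-empty finite graphs.

\subsection{Realizations of graphs}

\begin{Def}\label{def: realization}
A \emph{realization} of $X$ consists of partial isometries $s_x\in M$, $t_x\in M'$ ($x\in X$) and unit vectors $\xi_n\in H$ ($n\in\IN$) such that:
\begin{itemize}
\item[(1)] the $s_x$ have pairwise orthogonal ranges, and so do the $t_x$;
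\item[(2)] $s_x^*s_x\xi_n=t_x^*t_x\xi_n=\xi_n$ for all $x\in X_n$.
\end{itemize}
The vectors $s_xt_y\xi_n$ with $n\in\IN$ and $x,y\in X_n$ are then orthonormal. For $S\subseteq\IN$, the \emph{graph projection} $F_S$ is the projection onto
$$\overline{\operatorname{span}}\{s_xt_y\xi_n\mid n\in S,\ x,y\in X_n,\ x\sim y\}.$$
We write $F=F_\IN$ and $F_n=F_{\{n\}}$.
\end{Def}

Let $p_S=\sum_{n\in S}\sum_{x\in X_n}s_xs_x^*\in M$. Then
\begin{equation}\label{eq: cut}
F_S=p_SF=Fp_S.
\end{equation}

\subsection{The estimate for large girth}

If a graph has girth greater than $2k$, any $2k$ vertices span a forest, and so span fewer than $2k$ edges. We need a similar linear bound for all $W\in\W_k$. The difficulty is that the range of $W$ can be spread over arbitrarily many edges. We first record the usual row and column decomposition on a tree (compare \cite{HP93}).

\begin{Lem}\label{lem: moment}
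Let $Y$ be a finite graph of girth greater than $2k+1$. Let $Z=(z_{xy})_{x,y\in Y}$ act on $\ell^2(Y)\ox\IC^k$, where $z_{xy}=0$ unless $x\sim y$. Assume that $\sum_x\|z_{xy}\|^2\le1$ for all $y$ and $\sum_y\|z_{xy}\|^2\le1$ for all $x$. Then every basis vector $\delta_{y,j}=\delta_y\ox\delta_j$ satisfies
$$\langle(Z^*Z)^k\delta_{y,j},\delta_{y,j}\rangle\le4^k.$$
\end{Lem}

\begin{proof}
The left-hand side is a sum over closed walks of length $2k$ based at $y$. It is therefore unchanged if we compress $Z$ to the ball of radius $k$ around $y$. The subgraph induced on this ball is a tree, so we may assume that $Y$ is a tree rooted at $y$.

Write $Z=Z_1+Z_2$, where $Z_1$ keeps the blocks $z_{xx'}$ with $x'$ the parent of $x$. Each row of $Z_1$ has at most one non-zero block. Hence
$$\|Z_1\eta\|^2\le\sum_{x'}\Big(\sum_x\|z_{xx'}\|^2\Big)\|\eta_{x'}\|^2\le\|\eta\|^2.$$
The same reasoning applies to $Z_2^*$. Thus $\|Z\|\le2$.
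\end{proof}

\begin{Thm}\label{thm: girth}
Fix a realization of $X$. Let $k\in\IN$ and $S\subseteq\IN$, and suppose that $X_n$ has girth greater than $2k+1$ for every $n\in S$. Then
$$\|F_SW\|_{\HS}^2\le144\,k\qquad\text{for all }W\in\W_k.$$
\end{Thm}

\begin{proof}
By monotone convergence we may assume that $S$ is finite. Put $Y=\bigsqcup_{n\in S}X_n$, and write $\xi_y=\xi_n$ for $y\in X_n$. Let $W(\delta_i\ox\delta_j)=a_ib_j\zeta$. For all $x,y\in Y$, adjacent or not, define a $k\times k$ matrix $w_{xy}$ by
\begin{equation}\label{eq: w}
w_{xy}(i,j)=\langle a_ib_j\zeta,\,s_xt_y\xi_y\rangle=\langle s_x^*a_i\zeta,\,b_j^*t_y\xi_y\rangle.
\end{equation}
Let $w=(w_{xy})$ act on $\ell^2(Y)\ox\IC^k$. The vectors $s_xt_y\xi_y$ are pairwise orthogonal and have norm at most $1$, so Bessel's inequality gives $\|w\|_{\HS}\le k$. Put
$$\lambda_x=\sum_{y:\,y\sim x}\|w_{xy}\|_{\HS}^2,\qquad\mu_y=\sum_{x:\,x\sim y}\|w_{xy}\|_{\HS}^2,\qquad\Sigma=\sum_y\mu_y=\|F_SW\|_{\HS}^2.$$
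Let $E$ be the set of pairs $(x,y)$ with $x\sim y$, $w_{xy}\ne0$ and $\lambda_x\le\mu_y$. We claim that
\begin{equation}\label{eq: half}
\sum_{(x,y)\in E}\|w_{xy}\|_{\HS}^2\le6\sqrt{k\Sigma}.
\end{equation}

Set $z_{xy}=\mu_y^{-1/2}w_{xy}$ for $(x,y)\in E$, and $z_{xy}=0$ otherwise. Then $\sum_x\|z_{xy}\|^2\le1$ by the definition of $\mu_y$, and $\sum_y\|z_{xy}\|^2\le1$ because $\mu_y\ge\lambda_x$ on $E$. So Lemma \ref{lem: moment} applies to $Z=(z_{xy})$. Let $\Lambda=(\mu_y^{1/2}w_{xy})_{x,y\in Y}$. The left-hand side of \eqref{eq: half} is $\Tr(Z^*\Lambda)$.

By \eqref{eq: w}, the entries of $\Lambda$ are the inner products of the vectors $s_x^*a_i\zeta$ with the vectors $\mu_y^{1/2}b_j^*t_y\xi_y$. These satisfy
$$\sum_{x,i}\|s_x^*a_i\zeta\|^2\le\sum_i\|a_i\zeta\|^2\le k,\qquad\sum_{y,j}\mu_y\|b_j^*t_y\xi_y\|^2\le\sum_y\mu_y=\Sigma.$$
Thus $\Lambda$ is a product of operators of Hilbert--Schmidt norms at most $\sqrt k$ and $\sqrt\Sigma$, and its trace norm is at most $\sqrt{k\Sigma}$. Let $\Pi$ be the spectral projection of $Z^*Z$ for $(9,\infty)$. Since $\|Z(1-\Pi)\|\le3$,
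\begin{equation}\label{eq: bulk}
\big|\Tr\big((Z(1-\Pi))^*\Lambda\big)\big|\le3\sqrt{k\Sigma}.
\end{equation}
For the remaining part, Lemma \ref{lem: moment} gives
$$\|Z\Pi\delta_{y,j}\|^2\le9^{1-k}\langle(Z^*Z)^k\delta_{y,j},\delta_{y,j}\rangle\le9\,(4/9)^k.$$
By the Cauchy--Schwarz inequality and the bound $k(2/3)^k\le1$,
\begin{equation}\label{eq: tail}
\big|\Tr\big((Z\Pi)^*\Lambda\big)\big|\le3\,(2/3)^k\sum_{y,j}\mu_y^{1/2}\|w\delta_{y,j}\|\le3\,(2/3)^k\sqrt{k\Sigma}\,\|w\|_{\HS}\le3\sqrt{k\Sigma}.
\end{equation}
Adding \eqref{eq: bulk} and \eqref{eq: tail} proves \eqref{eq: half}.

Now exchange $(M,s_x,a_i)$ with $(M',t_y,b_j)$. Since $\xi_x=\xi_y$ for $x\sim y$, this transposes the blocks indexed by edges and exchanges $\lambda$ with $\mu$. So \eqref{eq: half} also holds for the adjacent pairs with $\mu_y\le\lambda_x$. Therefore $\Sigma\le12\sqrt{k\Sigma}$, that is, $\Sigma\le144k$.
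\end{proof}

\section{Graph projections via spectral gap}\label{sec: gap}

A \emph{cube graph} is a non-empty subset of some $\{0,1\}^d$, in which two points are adjacent exactly when their Hamming distance $d_H$ is $1$. In this section, we realize any disjoint union of cube graphs in such a way that $F\in\cC(M)$.

\subsection{Uniform spectral gap}

Let $(N,\tau)$ be a finite factor. For self-adjoint contractions $c_1,\dots,c_m\in N$, consider the quadratic form
$$\E(\eta)=\sum_{i=1}^m\|[c_i,\eta]\|_2^2,\qquad\eta\in L^2(N).$$
We say that $N$ has \emph{gap $m$} if the $c_i$ can be chosen so that $\|\eta-\tau(\eta)1\|_2^2\le m\,\E(\eta)$ for all $\eta$. Gap $m$ implies gap $m+1$. We use the following known results, restated by taking real and imaginary parts of unitaries.

\begin{Thm}\label{thm: known}\leavevmode
\begin{itemize}
\item[(1)] \textup{(Connes \cite[Theorem 2.1]{Con76})} A $\mathrm{II}_1$ factor $N$ is full if and only if it has gap $m$ for some $m$, if and only if $\cC(N)$ contains the compact operators on $L^2(N)$.
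\item[(2)] \textup{(Ando--Goldbring \cite[Corollary 1.3]{AG26})} Every tracial ultraproduct of full $\mathrm{II}_1$ factors is full.
\item[(3)] \textup{(Hastings \cite{Has07})} There is an $m$ such that every matrix algebra $M_d(\IC)$ has gap $m$.
\end{itemize}
\end{Thm}

Separability is not needed in (1): a gap for a separable elementary subfactor is also a gap for $N$. In (3), the cited result covers all large $d$, and each of the other finitely many matrix algebras has some gap.

Statement (2) does not directly control elements of small support. We deal with these by a maximality argument of the kind used in \cite{Con76,Mar18}, together with Cheeger's inequality. For self-adjoint $h\in N$, let $\nu_h$ be the sum of the joint spectral measures of $(L_h,R_h)$ at the vectors $c_1,\dots,c_m\in L^2(N)$. For bounded Borel $f$,
\begin{equation}\label{eq: dirichlet}
\E(f(h))=\int|f(s)-f(t)|^2\,d\nu_h(s,t),\qquad\int(s+t)^2\,d\nu_h(s,t)\le4m\|h\|_2^2.
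\end{equation}
In particular, $\E(f(h))\le\E(h)$ if $f$ is $1$-Lipschitz.

\begin{Lem}\label{lem: patch}
Let $m\in\IN$, $\kappa\in(0,1]$ and $r=\lceil(36m/\kappa)^2\rceil$. Suppose that self-adjoint contractions $c_1,\dots,c_m$ in a $\mathrm{II}_1$ factor $N$ satisfy $\E(q)\ge\kappa\tau(q)$ for all projections $q$ with $1/r\le\tau(q)\le3/4$. Then $N$ has gap $m'$, where $m'$ depends only on $m$ and $\kappa$.
\end{Lem}

\begin{proof}
Take a maximal family of non-zero, pairwise orthogonal projections $q_\alpha$ such that $\E(q_\alpha)\le\frac\kappa2\tau(q_\alpha)$ and $\sum_\alpha\tau(q_\alpha)\le3/4$. Let $p$ be their sum. Since $\E(q)=2\sum_i\|(1-q)c_iq\|_2^2$ for every projection $q$, we have $\E(p)\le\sum_\alpha\E(q_\alpha)\le\frac\kappa2\tau(p)$. Hence $\tau(p)<1/r\le1/4$. By maximality, $\E(q)\ge\frac\kappa2\tau(q)$ for all projections $q\le1-p$ with $\tau(q)\le1/2$.

Call $h\in N_+$ \emph{small} if its support has trace at most $1/2$. If $h$ is small and $hp=0$, then \eqref{eq: dirichlet} gives
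$$\frac\kappa2\|h\|_2^2\le\int_0^\infty\E\big(1_{(\theta,\infty)}(h^2)\big)\,d\theta=\int|s^2-t^2|\,d\nu_h\le2\sqrt m\,\|h\|_2\,\E(h)^{1/2}.$$
For an arbitrary small $h$, apply this to the small element $h_0=(1-p)h(1-p)$. We have $\|h-h_0\|_2\le2\|hp\|_2$, and so $\E(h_0)^{1/2}\le\E(h)^{1/2}+4\sqrt m\|hp\|_2$. It follows that
\begin{equation}\label{eq: small}
\|h\|_2\le\frac{4\sqrt m}{\kappa}\E(h)^{1/2}+\frac{18m}{\kappa}\|hp\|_2.
\end{equation}

Fix a unitary $u\in N$ such that the projections $u^jpu^{-j}$, $0\le j<r$, are pairwise orthogonal. For each $h$ there is such a $j$ with $\|hu^jp\|_2\le r^{-1/2}\|h\|_2$. Hence
$$\|hp\|_2=\|u^jhp\|_2\le r^{-1/2}\|h\|_2+r\|[u,h]\|_2.$$
Let $\E'$ be the form associated with $c_1,\dots,c_m,\operatorname{Re}u,\operatorname{Im}u$. Since $18m\kappa^{-1}r^{-1/2}\le1/2$, inequality \eqref{eq: small} yields $\|h\|_2^2\le C\E'(h)$ for all small $h$, where $C=C(m,\kappa)$.

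Finally, let $\eta\in N$ be self-adjoint and let $t$ be a median of its spectral distribution. Both $(\eta-t)_+$ and $(\eta-t)_-$ are small, and $\E'((\eta-t)_\pm)\le\E'(\eta)$. Thus
$$\|\eta-\tau(\eta)1\|_2^2\le\|\eta-t\|_2^2\le2C\E'(\eta).$$
The two outer expressions are additive over real and imaginary parts and are continuous on $L^2(N)$. So we can take any integer $m'\ge\max\{m+2,2C\}$.
\end{proof}

This gives the form of Theorem \ref{thm: known} that we shall use.

\begin{Lem}\label{lem: uniform}
There is an $m_0$ such that all full $\mathrm{II}_1$ factors and all matrix algebras have gap $m_0$.
\end{Lem}

\begin{proof}
Matrix algebras are covered by Theorem \ref{thm: known}(3). Suppose that for each $n$ some full $\mathrm{II}_1$ factor $N_n$ does not have gap $n$. Let $\omega$ be a non-principal ultrafilter on $\IN$. By Theorem \ref{thm: known}(1) and (2), the ultraproduct $\prod_\omega N_n$ has gap $m$ for some $m$, witnessed by $c_1,\dots,c_m$. In particular, $\E(q)\ge\tau(q)/(4m)$ for all its projections $q$ with $\tau(q)\le3/4$.

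Lift the $c_i$ to self-adjoint contractions in the $N_n$, and put $\kappa=1/(8m)$. The lifts satisfy the hypothesis of Lemma \ref{lem: patch} for $\omega$-almost all $n$. Indeed, projections violating it would define a projection $q$ in the ultraproduct with $1/r\le\tau(q)\le3/4$ and $\E(q)\le\kappa\tau(q)$. So infinitely many $N_n$ have the same gap $m'$, a contradiction.
\end{proof}

\subsection{Realizing cube graphs}

\begin{Lem}\label{lem: blocks}
Let $N$ be a full $\mathrm{II}_1$ factor or $\B(\ell^2)$, with trace $\Tr$, acting on $L^2(N)$. Let $(q_n)_{n\in\IN}$ be non-zero, pairwise orthogonal, finite projections such that, of any two, one has at least twice the trace of the other. Let $X=\bigsqcup_nX_n$ with each $X_n$ finite. Let $v_x\in N$ \textup{(}$x\in X$\textup{)} be partial isometries with pairwise orthogonal ranges and with $v_x^*v_x=q_n$ for $x\in X_n$. Then the projection $P$ onto
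$$\overline{\operatorname{span}}\{v_xv_y^*\mid n\in\IN,\ x,y\in X_n\}$$
belongs to $\cC(N)$.
\end{Lem}

\begin{proof}
Each $q_nNq_n$ is a full $\mathrm{II}_1$ factor or a matrix algebra. Choose $c_{1,n},\dots,c_{m_0,n}\in q_nNq_n$ witnessing gap $m_0$. For $\eta\in q_nL^2(N)q_l$, put
$$\E_{n,l}(\eta)=\sum_i\|c_{i,n}\eta-\eta c_{i,l}\|_2^2.$$
The gap inequality is unaffected by rescaling the trace, so $\E_{n,n}(\eta)\ge m_0^{-1}\operatorname{dist}(\eta,\IC q_n)^2$. We claim that
\begin{equation}\label{eq: offdiag}
\E_{n,l}(\eta)\ge(4m_0)^{-1}\|\eta\|_2^2\qquad(n\ne l).
\end{equation}
By density and by taking adjoints, we may assume that $\eta\in q_nNq_l$ and $\Tr(q_l)\le\Tr(q_n)/2$. The self-adjoint element $h=\eta+\eta^*$ satisfies $|h|=|\eta^*|+|\eta|$. Apply \eqref{eq: dirichlet} to the contractions $c_{i,n}+c_{i,l}$ in $(q_n+q_l)N(q_n+q_l)$. This gives
$$2\E_{n,l}(\eta)=\E(h)\ge\E(|h|)\ge\E_{n,n}(|\eta^*|).$$
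The support of $|\eta^*|$ has trace at most $\Tr(q_n)/2$. By the Cauchy--Schwarz inequality, $\operatorname{dist}(|\eta^*|,\IC q_n)^2\ge\|\eta\|_2^2/2$. This proves \eqref{eq: offdiag}.

Now let $e=\sum_xv_xv_x^*$ and $C_i=\sum_n\sum_{x\in X_n}v_xc_{i,n}v_x^*$, and consider
$$\Delta=1-L_eR_e+\sum_{i=1}^{m_0}(L_{C_i}-R_{C_i})^2\in\cC(N).$$
The subspace $eL^2(N)e$ reduces $\Delta$, and $\Delta\ge1$ on its orthogonal complement. It is itself the direct sum of the reducing subspaces $v_xL^2(N)v_y^*$. For $x\in X_n$, $y\in X_l$ and $\eta\in q_nL^2(N)q_l$, we have
$$\langle\Delta(v_x\eta v_y^*),v_x\eta v_y^*\rangle=\E_{n,l}(\eta).$$
Hence $\ker\Delta$ is the range of $P$, and $\Delta\ge(4m_0)^{-1}(1-P)$. So $P$ is a continuous function of $\Delta$.
\end{proof}

The next lemma moves this construction into a general factor.

\begin{Lem}\label{lem: transfer}
Let $M\subseteq\B(H)$ be a factor of type $\mathrm{II}$ or $\mathrm{III}$ with $\K\subseteq\cC(M)$. Then there are a factor $N$, which is either a full $\mathrm{II}_1$ factor or $\B(\ell^2)$, an isometry $V:L^2(N)\to H$, and possibly non-unital $*$-homomorphisms $\iota:N\to M$ and $\iota':N'\to M'$ such that
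$$\iota(a)V=Va,\qquad\iota'(b)V=Vb\qquad(a\in N,\ b\in N'),\qquad\text{and}\qquad V\cC(N)V^*\subseteq\cC(M).$$
\end{Lem}

\begin{proof}
Given the first two identities, we have $VabV^*=\iota(a)\iota'(b)VV^*$. So the inclusion will follow from $VV^*\in\cC(M)$.

Suppose that $M$ is of type II. Take a unit vector $\xi$ in the range of a finite projection of $M$. Let $p\in M$ and $p'\in M'$ be the projections onto $\overline{M'\xi}$ and $\overline{M\xi}$. Then $p$ is finite, and $N=(pMp)p'$ is a $\mathrm{II}_1$ factor on $pp'H$ with commutant $(p'M'p')p$. The vector $\xi$ is cyclic and separating for $N$, so we may identify $pp'H$ with $L^2(N)$. Let $V$ be the inclusion, and let $\iota,\iota'$ be the inverses of the restriction isomorphisms $pMp\to N$ and $p'M'p'\to N'$. Then $VV^*=pp'\in\cC(M)$. Moreover, $\cC(N)=V^*\cC(M)V$ contains the compact operators, so $N$ is full.

Suppose that $M$, and hence $M'$, is of type III. Choose isometries $f_i\in M$ and $g_j\in M'$ ($i,j\in\IN$) with $\sum_if_if_i^*=\sum_jg_jg_j^*=1$. Define a unitary
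$$\Theta:H\ox\ell^2\ox\ell^2\to H,\qquad\Theta(\zeta\ox\delta_i\ox\delta_j)=f_ig_j\zeta.$$
Conjugation by $\Theta$ maps $M\vox\B(\ell^2)\ox1$ onto $M$, and $M'\ox1\vox\B(\ell^2)$ onto $M'$. In particular, it maps $\cC(M)\ox1\ox1$ into $\cC(M)$. Take $N=\B(\ell^2)$, acting on the first leg of $L^2(N)=\ell^2\ox\ell^2$. Let $\iota$ and $\iota'$ be the restrictions of $x\mapsto\Theta(1\ox x)\Theta^*$. Fix a unit vector $\xi\in H$, with rank-one projection $e_\xi\in\cC(M)$, and put $V\eta=\Theta(\xi\ox\eta)$. Then $VV^*=\Theta(e_\xi\ox1\ox1)\Theta^*\in\cC(M)$.
\end{proof}

Adjacency in a cube can be detected by a test whose cost does not depend on the dimension. This is familiar in communication complexity; see \cite{HHH23}. Here the test is supplied by the kernel $2^{-d_H}$.

\begin{Thm}\label{thm: realize}
Let $M\subseteq\B(H)$ be a factor of type $\mathrm{II}$ or $\mathrm{III}$ with $\K\subseteq\cC(M)$, and let $X=\bigsqcup_nX_n$ be a disjoint union of cube graphs. Then $X$ has a realization such that $F_S\in\cG(M)$ for every $S\subseteq\IN$.
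\end{Thm}

\begin{proof}
Write $X_n\subseteq\{0,1\}^{d_n}$, and take $N,V,\iota,\iota'$ from Lemma \ref{lem: transfer}. If $N$ is of type $\mathrm{II}_1$, choose $\theta_n>0$ with $\theta_{n+1}\le\theta_n/2$ and $\sum_n\theta_n\#X_n\le1$. If $N=\B(\ell^2)$, choose strictly increasing powers $\theta_n\ge4^{d_n}$ of $4$. In both cases there are $q_n$ and $v_x$ as in Lemma \ref{lem: blocks} with $\Tr(q_n)=\theta_n$, and $q_nNq_n$ contains a unital copy of $M_4(\IC)^{\ox d_n}$. Let $P\in\cC(N)$ be the projection of that lemma.

Put $\sigma=\operatorname{diag}(1,1,1,-1)$. For $x\in X_n$, set $u_x=\sigma^{x_1}\ox\cdots\ox\sigma^{x_{d_n}}\in q_nNq_n$. The normalized trace of $u_xu_y$ is $2^{-d_H(x,y)}$. With $U=\sum_xv_xu_xv_x^*\in N$, we obtain
$$PL_UR_UP\,(v_xv_y^*)=P(v_xu_xu_yv_y^*)=2^{-d_H(x,y)}\,v_xv_y^*\qquad(x,y\in X_n).$$
The spectrum of the self-adjoint operator $PL_UR_UP\in\cC(N)$ is therefore contained in $\{0\}\cup\{2^{-j}\mid j\ge0\}$. Since $1/2$ is isolated in this set, the corresponding spectral projection $F'$ lies in $\cC(N)$. Its range is the closed span of the vectors $v_xv_y^*$ with $x\sim y$.

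Define
$$s_x=\iota(v_x),\qquad t_y=\iota'(R_{v_y^*}),\qquad\xi_n=V(\theta_n^{-1/2}q_n).$$
This is a realization of $X$, and $s_xt_y\xi_n=V(\theta_n^{-1/2}v_xv_y^*)$ for $x,y\in X_n$. Thus $F=VF'V^*\in\cC(M)$.

Each $F_n=Fp_{\{n\}}$ has finite rank, so $\pi(F)(p_{\{n\}}\ox1)=0$ by Lemma \ref{lem: K in G}. Represent $M\ox_{\min}M'$ on $H\ox H$ and sum over $n$ in the strong topology. By \eqref{eq: cut}, we get $\pi(F)=\pi(F)(p_\IN\ox1)=0$. Hence $F_S=Fp_S\in\cG(M)$ for all $S$.
\end{proof}

\section{Ideal structure when $\cC(M)$ contains the compact operators}\label{sec: ideals}

In this section, we combine Theorems \ref{thm: girth} and \ref{thm: realize} to answer the question of the introduction.

\subsection{Counting the ideals}

We need cube graphs of large degree and large girth. They are provided by $\mathbb Z/2$-homology covers, whose maps into cubes were used by G.~Arzhantseva, E.~Guentner and J.~\v Spakula \cite{AGS12}.

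\begin{Lem}\label{lem: cubes}
For all $D\ge2$ and $g\in\IN$, there is a $D$-regular cube graph of girth greater than $g$.
\end{Lem}

\begin{proof}
By \cite{ES63}, there is a finite $D$-regular graph $Y$ of girth greater than $g$. Let $E$ be its edge set, fix a vertex $o$, and let $\partial:(\mathbb Z/2)^E\to(\mathbb Z/2)^Y$ be the boundary map. Consider the cube graph
$$\widetilde Y=\{c\in(\mathbb Z/2)^E\mid\partial c=o+h(c)\text{ for some vertex }h(c)\in Y\},$$
which contains $0$. Let $c\in\widetilde Y$ and $e\in E$. Then $c+e\in\widetilde Y$ if and only if $h(c)+\partial e$ is a single vertex, that is, if and only if $h(c)$ is an endpoint of $e$. In that case $h(c+e)$ is the other endpoint. So $\widetilde Y$ is $D$-regular, and $h$ maps each of its cycles to a closed non-backtracking walk of the same length in $Y$. Such a walk has length greater than $g$.
\end{proof}

An \emph{ideal on $\IN$} will mean a family of subsets of $\IN$ that contains the finite sets and is closed under subsets and finite unions. These families correspond to the ideals of $\mathcal P(\IN)/\mathrm{Fin}$.

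\begin{Thm}\label{thm: main}
Let $M\subseteq\B(H)$ be a factor of type $\mathrm{II}$ or $\mathrm{III}$ with $\K\subseteq\cC(M)$. There are non-zero, pairwise orthogonal, finite-rank projections $F_n$ such that $F_S=\sum_{n\in S}F_n\in\cG(M)$ for all $S\subseteq\IN$, with the following property. For each ideal $\I$ on $\IN$, the ideal $J_\I=\langle\{F_S\mid S\in\I\}\rangle$ satisfies
$$\K\subseteq J_\I\subseteq\cG(M)\qquad\text{and}\qquad\{S\subseteq\IN\mid F_S\in J_\I\}=\I.$$
In particular, $J_\I\subseteq J_{\I'}$ if and only if $\I\subseteq\I'$.
\end{Thm}

\begin{proof}
Using Lemma \ref{lem: cubes}, choose inductively $(n+1)$-regular cube graphs $X_n$, with $k_n$ vertices and girth $g_n$, such that
$$g_n>1+\sum_{l<n}(l+1)k_l.$$
Each $X_n$ contains a cycle, so $k_n\ge g_n$. Realize $\bigsqcup_nX_n$ as in Theorem \ref{thm: realize}. Then $\rank F_n=(n+1)k_n$, and
\begin{equation}\label{eq: scales}
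\sum_{l<n}\rank F_l\le k_n,\qquad g_l>2k_n+1\quad\text{for all }l>n.
\end{equation}

Let $n\in S$. The map $W(\delta_x\ox\delta_y)=s_xt_y\xi_n$, where $x,y\in X_n$, belongs to $\W_{k_n}$, and $F_SW$ is a partial isometry of rank $(n+1)k_n$. Therefore
\begin{equation}\label{eq: lower}
\rho_{1/2}(F_S,k_n)\ge(n+1)k_n\qquad(n\in S).
\end{equation}
Now let $n\notin S$ and $W\in\W_{k_n}$. By \eqref{eq: scales}, the indices of $S$ below $n$ contribute at most $k_n$ to $\|F_SW\|_{\HS}^2$. By \eqref{eq: scales} and Theorem \ref{thm: girth}, those above $n$ contribute at most $144k_n$. So \eqref{eq: rank} gives
\begin{equation}\label{eq: upper}
\rho_\delta(F_S,k_n)\le145\,\delta^{-2}k_n\qquad(n\notin S,\ \delta>0).
\end{equation}

The ideal $J_\I$ contains $F_1\neq0$, hence contains $\K$, and it is contained in $\cG(M)$. Suppose that $F_S\in J_\I$. By Proposition \ref{pro: obstruction}, there are $\delta>0$ and $S_1,\dots,S_\ell\in\I$ such that $\rho_{1/2}(F_S,k)\le\sum_l\rho_\delta(F_{S_l},k)$ for all $k$. For $n\in S\setminus\bigcup_lS_l$, the estimates \eqref{eq: lower} and \eqref{eq: upper} force $n+1\le145\,\ell\,\delta^{-2}$. Thus $S\setminus\bigcup_lS_l$ is finite, and $S\in\I$.
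\end{proof}

\begin{Cor}\label{cor: count}
In the situation of Theorem \ref{thm: main}, there are at least $2^{\fc}$ ideals between $\K$ and $\cG(M)$, and at least $2^{\fc}$ primitive ideals of $\cC(M)$. If $H$ is separable, both numbers equal $2^{\fc}$.
\end{Cor}

\begin{proof}
There are $2^{\fc}$ non-principal ultrafilters $\omega$ on $\IN$. The families $\I_\omega=\mathcal P(\IN)\setminus\omega$ give distinct ideals $J_{\I_\omega}$.

Since $F\notin J_{\I_\omega}$, some primitive ideal $P_\omega\supseteq J_{\I_\omega}$ does not contain $F$. As $F=F_S+F_{\IN\setminus S}$, we have $F_S\in P_\omega$ exactly when $S\notin\omega$. So the $P_\omega$ are distinct. If $H$ is separable, then $\cC(M)$ has cardinality $\fc$, which gives the upper bounds.
\end{proof}

\subsection{Injectivity modulo compact operators}

Recall that a von Neumann algebra $M\subseteq\B(H)$ is injective if and only if the product map $M\odot M'\to\B(H)$ is continuous for the minimal norm; see \cite{EL77,Con76} and \cite[Sections 3.8 and 9.3]{BO08}.

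\begin{Thm}\label{thm: calkin}
A von Neumann algebra $M\subseteq\B(H)$ is injective if and only if the product map $M\odot M'\to\B(H)/\K$ is continuous for the minimal norm.
\end{Thm}

\begin{proof}
Only sufficiency needs proof. Let $I=C^*(M,M')\cap\K$, and let $z$ be the projection onto $\overline{IH}$. It commutes with $M$ and $M'$, so it lies in the center $\mathcal Z$ of $M$. The representation of $C^*(M,M')$ on $(1-z)H$ vanishes on $I$, and so factors through the image of $C^*(M,M')$ in $\B(H)/\K$. Hence the product map of $M(1-z)$ and its commutant is continuous for the minimal norm, and $M(1-z)$ is injective.

Let $z'\le z$ be a non-zero central projection. Since $I$ is generated by finite-rank projections, one of them, say $f$, satisfies $z'f\ne0$. Then $\mathcal Zz'$ has a non-zero normal representation on the finite-dimensional space $z'fH$. So $z'$ dominates a minimal projection of $\mathcal Z$. It follows that $z$ is a sum of minimal central projections $z_\alpha$.

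Each $M_\alpha=Mz_\alpha$ is a factor on $z_\alpha H$, and $\cC(M_\alpha)\supseteq Iz_\alpha\ne0$ contains the compact operators. By hypothesis, the map from $\cC(M_\alpha)$ to the Calkin algebra of $z_\alpha H$ factors through $M_\alpha\ox_{\min}M_\alpha'$. Thus $\cG(M_\alpha)$ consists of compact operators. In types II and III this contradicts Theorem \ref{thm: main}, because $F$ has infinite rank. So every $M_\alpha$ is of type I, and $M$ is injective.
\end{proof}

\section{Tensor products with a full factor}\label{sec: tensor}

In this section, we treat a class of $\mathrm{II}_1$ factors for which $\cC(M)$ need not contain any non-zero compact operator. The sizes of corners, measured by the trace, take the place of the local rank.

\begin{Thm}\label{thm: tensor}
Let $N$ and $Q$ be $\mathrm{II}_1$ factors with $N$ full, and let $M=N\vox Q$ act on $L^2(M)$. Then $\cC(M)$ has at least $2^{\fc}$ ideals.
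\end{Thm}

\begin{proof}
Write $a_{12}$ and $a_{13}$ for the two natural copies of $a\in M$ in $N\vox Q\vox Q$. We first construct a representation $\varrho$ of $\cC(M)$ on $L^2(N\vox Q\vox Q)$ such that
$$\varrho(L_aR_b)\eta=a_{12}\,\eta\,b_{13}\qquad(a,b\in M).$$
Compose the product of the traces with $\cC(Q)\to Q\ox_{\min}Q'$, and extend the result to a state $\psi$ on $\B(L^2(Q))$. Define a state on $\cC(M)$ by $\Phi(T)=\psi(V^*TV)$, where $V:L^2(Q)\to L^2(M)$ is the inclusion. It restricts to the trace on $M$ and on $M'$, so $|\Phi(L_aR_b)|\le\|a\|_2\|b\|_2$. The identity $\Phi(L_aR_b)=\tau(a_{12}b_{13})$ holds for elementary tensors, and hence for all $a,b\in M$. The vectors $a_{12}b_{13}$ span a dense subspace, so we may take $\varrho$ to be the GNS representation of $\Phi$.

Choose pairwise orthogonal projections $q_n\in N$ of trace $\theta_n=2^{-n^2}$, and put $\xi_n=\theta_n^{-1/2}q_n$. For $S\subseteq\IN$, let $P_S$ be the projection of $L^2(N)$ onto $\overline{\operatorname{span}}\{\xi_n\mid n\in S\}$. Lemma \ref{lem: blocks}, with one-point sets $X_n$, gives $P_\IN\in\cC(N)$. Multiplying by $\sum_{n\in S}q_n$ gives $P_S\in\cC(N)$. Thus $P_S\ox1\in\cC(M)$, and $\varrho(P_S\ox1)=P_S\ox1\ox1$.

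For $T\in\cC(M)$, define
$$|T|_n=\sup\{\|\varrho(T)(a_{12}\xi_nb_{13})\|_2\mid a,b\in M,\ \|a\|,\|b\|\le1\}.$$
These seminorms satisfy $|T|_n\le\|T\|$ and $|AT|_n\le\|A\|\,|T|_n$, and also $|TL_aR_b|_n\le|T|_n$ for contractions $a,b$. So for each non-principal ultrafilter $\omega$, the set $J_\omega=\{T\mid\lim_\omega|T|_n=0\}$ is an ideal.

Clearly $|P_S\ox1|_n=1$ for $n\in S$. To treat $n\notin S$, let $\tau_1=\tau\ox\id\ox\id$. We have $\tau_1(a_{12}b_{13})=\tau_1(b_{13}a_{12})$ for all $a,b\in M$, as one checks on elementary tensors. Hence, for contractions $a,b\in M$, the element
$$\tau_1(q_la_{12}q_nb_{13})=\tau_1(q_nb_{13}q_la_{12})$$
has norm at most $\min\{\theta_l,\theta_n\}$. The component of $a_{12}\xi_nb_{13}$ in $\xi_l\ox L^2(Q\vox Q)$ therefore has norm at most $(\theta_l\theta_n)^{-1/2}\min\{\theta_l,\theta_n\}$. It follows that
$$|P_S\ox1|_n^2\le\sum_{l\ne n}2^{-|l^2-n^2|}\le2^{2-n}\qquad(n\notin S).$$
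Thus $P_S\ox1\in J_\omega$ exactly when $S\notin\omega$, and the ideals $J_\omega$ are distinct.
\end{proof}

\begin{Rem}
Theorem \ref{thm: calkin} holds for all von Neumann algebras, whereas we have counted ideals only for full factors and for the tensor products above. We do not know whether $\cC(M)$ can have finitely many ideals when $M$ is neither full nor injective.
\end{Rem}

\end{document}
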